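\documentclass[10pt]{amsart}
\usepackage{mathtools,amssymb,amsthm,amsmath}
\usepackage{enumerate}
\usepackage{hyperref}

\title{Bergman-Einstein metrics on quasi-circular Stein spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{conjecture}{Conjecture}
\newcommand{\C}{\mathbb{C}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}
\maketitle

\begin{abstract}
We prove a sharp inequality between the Bergman invariant of a Bergman-Einstein manifold and the multiplicity of its representative maps. As a consequence, a two dimensional quasi-circular Stein space with a single strongly pseudoconvex boundary point has a K\"ahler-Einstein Bergman metric only if it is the unit ball. No regularity is assumed on the rest of the boundary. The same holds in every dimension for quasi-circular domains in $\C^n$, in toric cones, and in cones with a rational Gorenstein vertex.
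\end{abstract}

\section{Introduction}

A complex manifold with enough square integrable holomorphic forms of top degree carries a Bergman metric \cite{Ko}, and a bounded strongly pseudoconvex domain also carries the complete K\"ahler-Einstein metric of Cheng and Yau \cite{CY}. Both are biholomorphic invariants. Yau \cite{Ya} conjectured that among bounded pseudoconvex domains they agree only on the homogeneous ones.

For smooth strongly pseudoconvex domains this is Cheng's conjecture, that only the ball $\B^n$ occurs. It was settled by Fu-Wong \cite{FW}, Nemirovski-Shafikov \cite{NS} and Huang-Xiao \cite{HX}, and for Stein manifolds by Huang-Li \cite{HL}. Huang and Xiao \cite{HX2} proposed the same statement for normal Stein spaces. When the boundary is algebraic, the question reduces to quotients $\B^n/\Gamma$ by finite fixed point free groups. These were excluded by Ebenfelt-Xiao-Xu \cite{EXX} for abelian $\Gamma$, by Ganguly-Sinha \cite{GS} for $n=2$, and by Ganguly-Sahi \cite{GSa} in general. Savale-Xiao \cite{SX} treated domains of finite type in $\C^2$, Hsiao-Huang-Li \cite{HHL} treated real analytic boundaries, and Yuan \cite{Yu} treated smooth Reinhardt domains.

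All of these theorems assume that the whole boundary is smooth. On the other hand, one strongly pseudoconvex point already determines the Bergman invariant of a Bergman-Einstein domain \cite{HHL}, and excludes strongly pseudoconvex polyhedral points \cite{HJL}. This suggests a local form of Cheng's conjecture.

\begin{conjecture}\label{conj}
Let $\Omega$ be a bounded Stein domain in a normal affine variety of dimension $n\ge2$, with at least one smooth strongly pseudoconvex boundary point. If the Bergman metric is K\"ahler-Einstein, then $\Omega$ is biholomorphic to $\B^n$ minus a closed null set across which all $L^2$ holomorphic functions extend.
\end{conjecture}

We prove it in the presence of a circle action. By a \emph{cone} we mean an irreducible normal affine variety $V\subset\C^L$ which is invariant under
\[
t\cdot z=(t^{a_1}z_1,\dots,t^{a_L}z_L),\qquad t\in\C^*,
\]
for some positive integers $a_i$. Its \emph{vertex} is $o=0$. A \emph{quasi-circular Stein space} is a bounded connected Stein open subset $\Omega\subset V$ which contains $o$ and is invariant under $|t|=1$. Examples are the bounded balanced pseudoconvex domains in $\C^n$, the quotients $\B^n/\Gamma$ with $\Gamma\subset U(n)$ finite, and the invariant bounded Stein neighbourhoods of quasi-homogeneous normal singularities. We call $\Omega$ \emph{Bergman-Einstein} if its Bergman metric is defined and K\"ahler-Einstein on some nonempty open subset of the regular part. Completeness is not required.

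\begin{theorem}\label{thm:dim2}
Let $\Omega$ be a two dimensional quasi-circular Stein space with at least one smooth strongly pseudoconvex boundary point. Then $\Omega$ is Bergman-Einstein if and only if it is biholomorphic to $\B^2$.
\end{theorem}

\begin{theorem}\label{thm:dimn}
Let $\Omega\subset V$ be a quasi-circular Stein space of dimension $n\ge2$ with at least one smooth strongly pseudoconvex boundary point. Assume one of the following:
\begin{enumerate}[(a)]
\item the vertex is a smooth point, or more generally a rational Gorenstein singularity;
\item $V$ is toric, and $\Omega$ is invariant under the compact torus, which contains the given circle.
\end{enumerate}
Then $\Omega$ is Bergman-Einstein if and only if it is biholomorphic to $\B^n$.
\end{theorem}

Theorem \ref{thm:dim2} contains the theorem of \cite{GS}, and its proof needs no list of groups. Theorem \ref{thm:dimn}(b) contains the theorem of \cite{EXX} on abelian quotients. We single out two consequences. The first also uses the theorem of Ebenfelt-Ganguly \cite[Theorem 1.1]{EG} that, on a bounded pseudoconvex domain with a smooth strongly pseudoconvex point, an extremal Bergman metric is Einstein.

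\begin{corollary}\label{cor}
\begin{enumerate}[(i)]
\item Let $\Omega\subset\C^n$, $n\ge2$, be a bounded balanced pseudoconvex domain with a smooth strongly pseudoconvex boundary point. If its Bergman metric is extremal, for instance of constant scalar curvature, then $\Omega$ is a linear image of $\B^n$.
\item Let $\Gamma\subset U(2)$ be any finite group, not necessarily fixed point free. Then $\B^2/\Gamma$ is Bergman-Einstein if and only if $\Gamma=\{id\}$.
\end{enumerate}
\end{corollary}

Both theorems come from an inequality which requires no symmetry. Let $\beta=\det(g_{i\bar j})/k$ be the Bergman invariant, where $k$ is the Bergman kernel on the diagonal. Its value on $\B^n$ is
\[
\beta_n=\frac{(n+1)^n\pi^n}{n!}.
\]
This is also the volume of $B=\{\zeta\in\C^n:|\zeta|^2<n+1\}$. Let $z_0$ be a point where the Bergman metric is defined. Take an orthonormal basis $f_0,\dots,f_n$ of the orthogonal complement of the forms vanishing to second order at $z_0$, with $f_1(z_0)=\dots=f_n(z_0)=0$. The meromorphic map $R=(f_1/f_0,\dots,f_n/f_0)$ is Bergman's \emph{representative map} at $z_0$.

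\begin{theorem}\label{thm:ineq}
Let $M$ be a connected complex manifold of dimension $n$ whose Bergman invariant is constant on the nonempty set where the metric is defined. If some representative map takes almost every value at most $N$ times, then
\[
\beta\le N\beta_n .
\]
Suppose moreover that $M\subset\C^n$ is a bounded pseudoconvex domain, that $\beta=\beta_n$ and that $N=1$. Then $R$ is a biholomorphism onto $B\setminus E$, where $E$ is a closed null set across which all $L^2$ holomorphic functions extend. If the Bergman metric is complete, then $E$ is empty.
\end{theorem}

The closest earlier argument is that of Yuan \cite[Section 4]{Yu}. He evaluates $\beta$ at the centre of a Reinhardt domain and applies a sharp moment inequality to its image in $\mathbb{R}^n_+$. For Reinhardt domains in $\C^n$ our Theorem \ref{thm:dimn} is essentially his. We apply the same rearrangement principle to the image of a representative map. There the moment identities come from the Einstein equation, and they remain available at a singular vertex. The use of representative maps goes back to Lu \cite{Lu}. Section \ref{sec:rep} adapts Calabi's rigidity argument \cite{Ca} and Hulin's \cite{Hu} study of Einstein submanifolds of projective space.

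We do not settle Yau's conjecture, and we fall short of Conjecture \ref{conj} in general. For domains in $\C^n$, Theorem \ref{thm:ineq} and Proposition \ref{prop:beta} reduce it to the injectivity of one representative map, which we can prove only with the circle action. For $n\ge3$, cones not covered by Proposition \ref{prop:one} remain untreated. In particular we do not recover all of \cite{GSa}.

Section \ref{sec:prelim} computes the Bergman invariant from one boundary point. Section \ref{sec:rep} constructs representative maps at limit points of the Bergman map, and Section \ref{sec:ineq} proves Theorem \ref{thm:ineq}. Theorems \ref{thm:dimn} and \ref{thm:dim2} are proved in Sections \ref{sec:one} and \ref{sec:two}.

\section{Preliminaries}\label{sec:prelim}

Let $M$ be a connected complex manifold of dimension $n$. For a normal Stein space we take $M=\Omega_\reg$. Let $H$ be the Hilbert space of $L^2$ holomorphic $n$-forms, normalized so that the norm in a chart is computed with Lebesgue measure. We identify a form with its coefficient in a chart. An orthonormal basis of $H$ gives, in each chart, a holomorphic map $F$ with values in $\ell^2$, and
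\[
k=\|F\|^2,\qquad g_{i\bar j}=\partial_i\partial_{\bar j}\log k .
\]
The map $e\mapsto\ip{F}{e}$ is an antilinear isometry from $\ell^2$ onto $H$. Put $W=F\wedge\partial_1F\wedge\dots\wedge\partial_nF$. Then
\begin{equation}\label{eq:J}
J(k):=\det\begin{pmatrix}k&k_{\bar j}\\ k_i&k_{i\bar j}\end{pmatrix}=\|W\|^2=k^{n+1}\det(g_{i\bar j}).
\end{equation}
The Bergman metric is defined exactly on $M^\circ=\{W\ne0\}$. If this set is nonempty, it is the complement of a proper analytic subset, and so it is connected. On it $\beta=J(k)/k^{n+2}$.

A \emph{smooth strongly pseudoconvex boundary point} of $\Omega\subset V$ is a regular point of $V$ near which $\partial\Omega$ is a $C^\infty$ strongly pseudoconvex hypersurface. For domains in $\C^n$ the next proposition is \cite[Lemma 3.2]{HHL}. We give the proof since we need it on singular spaces.

\begin{proposition}\label{prop:beta}
Let $\Omega$ be a bounded connected Stein open subset of a normal affine variety $V\subset\C^L$ of dimension $n\ge2$, with a smooth strongly pseudoconvex boundary point $p$. If $\Omega$ is Bergman-Einstein, then $\beta\equiv\beta_n$ on $M^\circ$.
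\end{proposition}

\begin{proof}
Choose coordinates near $p$ in which $\Omega$ is strictly convex, and a smooth strictly convex domain $D\subset\Omega$ which agrees with $\Omega$ near $p$. It is classical that $k_D\to\infty$ and $\beta_D\to\beta_n$ at $\partial D$; see \cite{Ho,Di}. We transfer these limits to $\Omega$ by the usual localization.

Let $\chi$ be a cutoff function equal to $1$ near $p$ and supported where $D$ agrees with $\Omega$. Let $q\in\partial\Omega$ be close to $p$. By strict convexity, the exponential $h$ of a suitable affine function satisfies $h(q)=1$, $|h|\le1$ on $D$, and $|h|\le a<1$ on $\Omega\cap\operatorname{supp}d\chi$. Let $s$ be a polynomial which vanishes on the singular set of $V$ but not at $p$. Then $\Omega\setminus\{s=0\}$ is a Stein manifold.

Let $z\in\Omega$ be near $q$, let $f$ be an $L^2$ holomorphic form on $D$, and let $m\ge1$. Apply H\"ormander's estimate for $(n,1)$-forms on $\Omega\setminus\{s=0\}$ \cite{Ho,De}, with the weight $|w|^2+2(n+1)\log|w-z|$, where $w\in\C^L$. It gives $u$ with
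\[
\bar\partial u=h^mf\,\bar\partial\chi,\qquad \|u\|\le Ca^m\|f\|,
\]
such that $u$ vanishes to second order at $z$. Here $C$ is independent of $z$, $f$ and $m$. The form $\chi h^mf-u$ extends to an element of $H$. It has the same $1$-jet as $h^mf$ at $z$, and its norm is at most $(1+Ca^m)\|f\|$.

Now $1/J(k)$ is the determinant of the Hermitian form on $1$-jets given by the least squared norm of an extension. Multiplication by $h^m$ acts on $1$-jets with determinant $h(z)^{m(n+1)}$. Hence
\[
1\ge\frac{J(k_\Omega)(z)}{J(k_D)(z)}\ge\left(\frac{|h(z)|^m}{1+Ca^m}\right)^{2(n+1)} .
\]
The same bounds hold for $k_\Omega/k_D$, with exponent $2$. Let $z\to q$ and then $m\to\infty$. We find that $M^\circ$ contains a one-sided neighbourhood of $p$, and that $k\to\infty$ and $\beta\to\beta_n$ at all boundary points near $p$.

By real analyticity, $\mathrm{Ric}=-\lambda g$ on all of $M^\circ$ for some constant $\lambda$. Thus $\log\beta-(\lambda-1)\log k$ is pluriharmonic near $p$. Take a complex line which is parallel to a complex tangent line at $p$ and passes through a point of $\Omega$ close to $p$. It cuts out a small convex plane domain whose whole boundary lies in $\partial\Omega$. A harmonic function on this domain cannot tend to $+\infty$, or to $-\infty$, along the whole boundary. So $\lambda=1$, and the maximum principle gives $\beta=\beta_n$ on it. These plane domains fill an open set, and the claim follows by real analyticity.
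\end{proof}

\section{The K\"ahler-Einstein equation and representative maps}\label{sec:rep}

In this section $M^\circ$ is nonempty and $\beta$ is constant on it. By \eqref{eq:J} we have $\|W\|^2=\beta\|F\|^{2(n+2)}$. Polarization and analytic continuation on $M\times\overline M$ give
\[
\ip{W(z)}{W(w)}=\beta\,\ip{F(z)}{F(w)}^{n+2}.
\]
Hence there is a partial isometry $U:(\ell^2)^{\otimes(n+2)}\to\Lambda^{n+1}\ell^2$ such that the continuous homogeneous polynomial $Q(v)=U(v^{\otimes(n+2)})$ satisfies
\[
W(z)=\sqrt\beta\,Q(F(z)).
\]
Both sides transform in the same way under a change of chart.

Let $X$ be the closure in $\ell^2\setminus\{0\}$ of the set of nonzero multiples of the vectors $F(z)$, $z\in M^\circ$. By continuity,
\begin{equation}\label{eq:Q}
\ip{Q(v)}{Q(v')}=\ip{v}{v'}^{n+2}\qquad(v,v'\in X).
\end{equation}
Decomposability is a closed condition. So for $v\in X$ the nonzero vector $Q(v)$ is decomposable. It represents an $(n+1)$-plane $P(v)$ which contains $v$ and depends continuously on $v$. For $v=F(z)$ this plane is spanned by $F$ and its first derivatives at $z$.

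Fix a unit vector $v_0\in X$. Choose an orthonormal basis $e_0=v_0,e_1,\dots,e_n$ of $P(v_0)$ with $Q(v_0)=e_0\wedge\dots\wedge e_n$, and put
\[
f_j=\ip{F}{e_j},\qquad R=(f_1/f_0,\dots,f_n/f_0).
\]
The forms $f_0,\dots,f_n$ are orthonormal. We call $R$ the \emph{representative map at $v_0$}. When $v_0$ is a multiple of $F(z_0)$, it is the map of the introduction.

\begin{proposition}\label{prop:jac}
On $\{f_0\neq0\}$ we have $dR_1\wedge\dots\wedge dR_n=\sqrt\beta\,f_0$.
\end{proposition}

\begin{proof}
The number $\ip{W}{e_0\wedge\dots\wedge e_n}$ is the Wronskian of $f_0,\dots,f_n$, which equals $f_0^{n+1}\det(\partial_iR_j)$. By \eqref{eq:Q} it also equals $\sqrt\beta f_0^{n+2}$.
\end{proof}

The next lemma says that $R$ behaves like a coordinate system at $v_0$, even when $v_0$ does not come from a point of $M$. Brackets denote points of $\PP(\ell^2)$.

\begin{lemma}\label{lem:graph}
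There are $\delta>0$ and a neighbourhood $\mathcal N$ of $[v_0]$ with the following property. Let $\mathcal U\subset M$ be a connected open set on which $[F]$ is defined and takes values in $\mathcal N$. Then $|R|<\delta$ on $\mathcal U$, and for each $f\in H$ there is a holomorphic function $h$ on $\{|\zeta|<\delta\}$ with $f/f_0=h\circ R$ on $\mathcal U$.
\end{lemma}

\begin{proof}
Use affine coordinates $v=e_0+\sum_{j=1}^n\zeta_je_j+\eta$, where $\eta\in P(v_0)^\perp$. If such a $v$ lies in $X$, then $\ip{Q(v)}{Q(v_0)}=1$ by \eqref{eq:Q}. Therefore
\[
Q(v)=(e_0+A_0)\wedge\dots\wedge(e_n+A_n),\qquad A_j\in P(v_0)^\perp .
\]
Each $A_j$ is a bounded linear function of $Q(v)$. It is thus the restriction of a continuous polynomial $A_j(\zeta,\eta)$ defined for all $(\zeta,\eta)$. The map $v=F/f_0$ has $\zeta=R$, and its derivatives lie in $P(v)$. So on $\{f_0\ne0\}$
\begin{equation}\label{eq:pfaff}
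d\eta=\sum_{j=1}^nA_j(R,\eta)\,dR_j .
\end{equation}

Choose $C\ge1$ with $\|\sum\xi_jA_j(\zeta,\eta)\|\le C|\xi|$ for $|\zeta|\le1$ and $\|\eta\|\le1$. Put $\delta=1/(8C)$ and $\mathcal N=\{|\zeta|<\delta,\ \|\eta\|<\delta\}$. Take $z_1\in\mathcal U$, with coordinates $(\zeta^1,\eta^1)$. For $|\zeta|<\delta$ consider
\[
\frac{dy}{ds}=\sum_{j=1}^n(\zeta_j-\zeta^1_j)\,A_j\big(\zeta^1+s(\zeta-\zeta^1),y\big),\qquad y(0)=\eta^1 .
\]
Since $\delta+2C\delta<1$, the solution exists for $0\le s\le1$. Its value $\eta^*(\zeta)=y(1)$ is holomorphic in $\zeta$. By Proposition \ref{prop:jac}, $R$ is a local biholomorphism at $z_1$. So \eqref{eq:pfaff} and uniqueness for this differential equation give $\eta=\eta^*\circ R$ near $z_1$. The identity theorem extends this to $\mathcal U$. Finally, $f/f_0$ is a continuous affine function of $(R,\eta)$.
\end{proof}

\section{A sharp inequality for the Bergman invariant}\label{sec:ineq}

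We keep the assumptions of Section \ref{sec:rep}. Let $\nu(\zeta)$ be the number of points of $\{f_0\neq0\}$ at which $R=\zeta$.

\begin{proposition}\label{prop:ineq}
Let $R$ be the representative map at any unit vector of $X$, and suppose that $\nu\le N$ almost everywhere. Then
\begin{equation}\label{eq:defect}
N\beta_n-\beta=\int_B(n+1-|\zeta|^2)(N-\nu)\,dV+\int_{\C^n\setminus B}(|\zeta|^2-n-1)\,\nu\,dV\ \ge0 .
\end{equation}
If $\beta=N\beta_n$, then $R$ extends to a holomorphic map $M\to B$ whose image has full measure in $B$.
\end{proposition}

\begin{proof}
By Proposition \ref{prop:jac} and the change of variables formula,
\[
\int\nu\,dV=\beta\|f_0\|^2=\beta,\qquad \int|\zeta|^2\nu\,dV=\beta\sum_{j=1}^n\|f_j\|^2=n\beta .
\]
Hence $\int(n+1-|\zeta|^2)\nu\,dV=\beta$. The ball $B$ has volume $\beta_n$, and the mean of $|\zeta|^2$ over it is $n$. So $\int_B(n+1-|\zeta|^2)\,dV=\beta_n$. Subtracting gives \eqref{eq:defect}.

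If $\beta=N\beta_n$, then $\nu=N$ almost everywhere on $B$ and $\nu=0$ almost everywhere outside. As $R$ is open on $\{f_0\ne0\}$, it maps this set into $B$. Being bounded, it extends across $\{f_0=0\}$, and by the maximum principle the extension takes values in $B$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ineq}]
The inequality is contained in Proposition \ref{prop:ineq}. Suppose that $M$ is a bounded domain, $\beta=\beta_n$ and $N=1$. A local biholomorphism with $\nu\le1$ almost everywhere is injective. So $R$ maps $\{f_0\ne0\}$ biholomorphically onto a domain $D\subset B$ of full measure, and it identifies $H$ with the Bergman space $A^2(D)$.

Restriction embeds $A^2(B)$ isometrically in $A^2(D)$. Thus $u=\log(k_D/k_B)\ge0$. By Proposition \ref{prop:jac}, $k_D(0)=1/\beta_n=k_B(0)$, so $u(0)=0$. Both kernels solve $\det(\partial_i\partial_{\bar j}\log k)=\beta_nk$. Taking logarithms and subtracting, we get
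\[
\sum a^{i\bar j}u_{i\bar j}=u
\]
near $0$, with $(a^{i\bar j})$ positive definite. By the strong maximum principle $u=0$ near $0$, and hence on $D$. Therefore $A^2(D)=A^2(B)$.

Since $M$ is bounded, $z_if_0\in H$ for each coordinate $z_i$. It follows that $z_i=p_i\circ R$ with $p_i\in A^2(B)$. So $R$ is injective on all of $M$, and $E=B\setminus R(M)$ is as stated. The map $R$ is an isometry for the Bergman metrics of $M$ and $B$. If the former is complete, $R$ is onto.
\end{proof}

\section{Cones with one form of lowest weight}\label{sec:one}

From now on $\Omega\subset V$ is a Bergman-Einstein quasi-circular Stein space with $\beta\equiv\beta_n$. After dividing the $a_i$ by a common factor, we may assume that the action is effective.

The circle acts unitarily on $H$. So $H$ is the Hilbert sum of the spaces
\[
H_m=\{f:\ t^*f=t^mf\}.
\]
An element of $H_m$ has a homogeneous germ at $o$ in the canonical sheaf of $V$, and is therefore algebraic. The homogeneous $n$-forms on $V_\reg$ span a finitely generated graded $\C[V]$-module. Hence each $H_m$ is finite dimensional, and there is a least $m_0$ with $H_{m_0}\neq0$. Since $\Omega$ is bounded, $H$ is stable under multiplication by polynomials.

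Choose the basis of $H$ to consist of homogeneous forms. Then $\ell^2=\bigoplus\ell^2_m$ and $F=\sum F_m$. Let $T_t$ act on $\ell^2_m$ by $t^m$. Let $\Omega_0\subset\Omega$ be the intersection of $V$ with a small ball centred at $o$. For regular points $z\in\Omega_0$ and $0<|t|\le1$, the pullback of $F$ under $z\mapsto t\cdot z$ is $T_tF$. Moreover
\begin{equation}\label{eq:limit}
t^{-m_0}T_tF(z)\longrightarrow F_{m_0}(z)\qquad(t\to0)
\end{equation}
locally uniformly in $z$. In particular $F_{m_0}(z)\in X$ whenever it is nonzero.

For $|t|=1$ we have $P(T_tv)=T_tP(v)$. This is clear for $v=F(z)$, and it follows on $X$ by continuity. So if $v_0\in X\cap\ell^2_{m_0}$ is a unit vector, the plane $P(v_0)$ is invariant, and we may take each $e_j$ in a weight space. Then $R_j$ is a homogeneous rational function on $V$, of some weight $w_j\ge0$.

Suppose that the set $\mathcal U$ in Lemma \ref{lem:graph} is invariant under the circle, and that $f\in H_m$. Then the function $h$ of that lemma satisfies
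\begin{equation}\label{eq:hom}
h(t^{w_1}\zeta_1,\dots,t^{w_n}\zeta_n)=t^{m-m_0}h(\zeta)\qquad(|t|=1).
\end{equation}
Indeed, this holds on the open set $R(\mathcal U)$, and so on $\{|\zeta|<\delta\}$.

\begin{proposition}\label{prop:one}
If $\dim H_{m_0}=1$, then $R$ is an isomorphism $V\to\C^n$ which maps $\Omega$ onto $B$.
\end{proposition}

\begin{proof}
Let $v_0$ be a unit vector spanning $\ell^2_{m_0}$. All $w_j$ are positive, because $e_j\perp v_0$. Let $\mathcal U'$ be a small coordinate ball in $\Omega_0$ on whose closure $f_0\ne0$. By \eqref{eq:limit}, Lemma \ref{lem:graph} applies to
\[
\mathcal U=\{t\cdot z:\ z\in\mathcal U',\ 0<|t|<\varepsilon\}
\]
when $\varepsilon$ is small. By \eqref{eq:hom}, $f/f_0$ is a polynomial in $R$ for every homogeneous $f\in H$. Taking $f=z_if_0$, we obtain a polynomial map $p:\C^n\to\C^L$ with $p\circ R=id$ on $\{f_0\ne0\}$. Hence $\nu\le1$.

Proposition \ref{prop:ineq} now shows that $R$ is bounded and holomorphic on $\Omega_\reg$. By normality and homogeneity it is a regular map $V\to\C^n$. Since $R(\mathcal U)$ is open, $p$ maps $\C^n$ into $V$ and is inverse to $R$. Thus $D=R(\Omega)$ is a domain of holomorphy of full measure in $B$. It contains $0$, and it is invariant under the circle acting with the weights $w_j$.

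It remains to show that $D=B$. Let $\phi$ be holomorphic on $D$, and expand $\phi=\sum\phi_m$ near $0$ into weighted homogeneous polynomials. Averaging over the circle gives $|\phi_m(\zeta)|\le\max_{|t|=1}|\phi(t\cdot\zeta)|$ on $D$. So the functions $u_m=m^{-1}\log|\phi_m|$ satisfy $\limsup u_m\le0$ on $D$. They are uniformly bounded above near $0$, and $u_m(t\cdot\zeta)=u_m(\zeta)+\log|t|$. Hence they are locally uniformly bounded above on $\C^n$.

The upper regularization $u$ of $\limsup u_m$ is plurisubharmonic, and it agrees with $\limsup u_m$ almost everywhere. So $u\le0$ almost everywhere on $B$, and therefore on $B$. By homogeneity $u<0$ on $B$. Hartogs' lemma shows that $\sum\phi_m$ converges locally uniformly on $B$. Thus every holomorphic function on $D$ extends to $B$, and $D=B$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dimn}]
The ball is Bergman-Einstein. Conversely, let $\Omega$ be Bergman-Einstein. Then $\beta\equiv\beta_n$ by Proposition \ref{prop:beta}, and it suffices to arrange that $\dim H_{m_0}=1$.

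In case (a), the module of $n$-forms on $V_\reg$ is free on one homogeneous generator. Because the singularity is rational, the generator extends holomorphically to a resolution near $o$. It is therefore square integrable near $o$, and by homogeneity on $\Omega$. It spans $H_{m_0}$.

In case (b), the quotient of two forms with the same torus character is an invariant rational function, hence a constant. So each character occurs at most once in $H$. The eigenforms in $H$ span a $\C[V]$-module with finitely many eigenforms as generators. Replace the generator of the circle by a nearby rational direction in the Lie algebra of the torus which separates the characters of these finitely many forms. The weights of $\C[V]$ remain positive, and the new lowest weight space has dimension one.
\end{proof}

\begin{remark}
For a quasi-circular domain $\Omega\subset\C^n$, the strongly pseudoconvex point can be replaced by the hypothesis that the squeezing function has supremum $1$. This means that there are embeddings $\psi_j:\Omega\to\B^n$ with $r_j\B^n\subset\psi_j(\Omega)$ and $r_j\to1$. The Bergman kernels of $\psi_j(\Omega)$ then converge to that of $\B^n$, with all derivatives. So the Einstein constant is $-1$, and $\beta(\psi_j^{-1}(0))\to\beta_n$. The function $\log\beta$ is thus pluriharmonic and circle invariant. It is constant on each disc $t\mapsto t\cdot z$ with $z$ near $0$, and hence $\beta\equiv\beta_n$.
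\end{remark}

\section{Two dimensional cones}\label{sec:two}

We keep the notation of Section \ref{sec:one} and take $n=2$. In view of Propositions \ref{prop:beta} and \ref{prop:one}, Theorem \ref{thm:dim2} follows from the next statement.

\begin{proposition}\label{prop:two}
If $n=2$, then $\dim H_{m_0}=1$.
\end{proposition}

For the proof, assume that $\dim H_{m_0}\ge2$. As $V$ is normal, $\Sigma=(V\setminus\{o\})/\C^*$ is a compact Riemann surface. Its meromorphic functions are the rational functions of weight zero on $V$, that is, the quotients of homogeneous polynomials of equal degree. Over the complement of a finite set, $V\setminus\{o\}\to\Sigma$ is a trivial $\C^*$-bundle.

The map $[F_{m_0}]$ induces a nonconstant holomorphic map $\Sigma\to\PP(\ell^2_{m_0})$. We write $v(x)$ for a local nonvanishing holomorphic lift of it. By \eqref{eq:limit}, $v(x)\in X$ for generic $x$, and hence for all $x$. The first derivatives in $z$ of the left side of \eqref{eq:limit} lie in its plane $P$. Passing to the limit gives
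\begin{equation}\label{eq:tangent}
v'(x)\in P(v(x))
\end{equation}
for generic $x$, and again for all $x$ by continuity.

\begin{lemma}\label{lem:local}
Let $y\in\Sigma$, and let $R$ be the representative map at $v_0=v(y)/\|v(y)\|$. After ordering the $e_j$, the following hold.
\begin{enumerate}[(i)]
\item $w_1=0<w_2$. In particular $R_1$ is a meromorphic function on $\Sigma$.
\item Each coordinate $z_i$ equals $c_iR_2^{j_i}$, with $c_i$ meromorphic on $\Sigma$ and $j_i$ an integer.
\item $v(y)\wedge v'(y)\ne0$, and $Q(v(y))=v(y)\wedge v'(y)\wedge\mu(y)$ for some $\mu(y)\perp\ell^2_{m_0}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take a small punctured disc $\Delta^*$ about $y$ and a holomorphic section $\sigma$ of the bundle over it. We may assume that $F_{m_0}\circ\sigma$ has no zeros, and that $[v(x)]\in\mathcal N$ for $x\in\Delta^*$. By \eqref{eq:limit}, there is a continuous function $\varepsilon>0$ on $\Delta^*$ such that Lemma \ref{lem:graph} applies to the connected invariant set
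\[
\mathcal U=\{t\cdot\sigma(x):\ x\in\Delta^*,\ 0<|t|<\varepsilon(x)\}.
\]

The weights $w_1,w_2$ cannot both vanish, since $dR_1\wedge dR_2\ne0$. If both were positive, \eqref{eq:hom} would make $f/f_0$ constant for every $f\in H_{m_0}$, contrary to our assumption. This proves (i).

By \eqref{eq:hom}, every nonzero $f\in H_m$ now satisfies
\begin{equation}\label{eq:form}
f/f_0=h_f(R_1)\,R_2^{\,j}\quad\text{on }\mathcal U,\qquad jw_2=m-m_0,
\end{equation}
with $h_f$ holomorphic near $0$. For $f=z_if_0$ we see that $z_i/R_2^{\,j}$ has weight zero. This gives (ii).

Apply \eqref{eq:form} to $af_0$ and $bf_0$, where $a$ and $b$ are homogeneous polynomials of equal degree. It follows that every meromorphic function on $\Sigma$ is, near $y$, a meromorphic function of $R_1$. One of these functions is a local coordinate at $y$. Therefore
\[
R_1(x)=\ip{v(x)}{e_1}/\ip{v(x)}{e_0}
\]
has a simple zero at $y$, and $v(y)\wedge v'(y)\ne0$. By (i), the plane $P(v_0)$ meets $\ell^2_{m_0}$ in the span of $e_0,e_1$, and $e_2\perp\ell^2_{m_0}$. By \eqref{eq:tangent}, that span is also the span of $v(y),v'(y)$. This gives (iii).
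\end{proof}

\begin{lemma}\label{lem:degree}
For all but finitely many $y$, the map $R_1:\Sigma\to\PP^1$ is an isomorphism.
\end{lemma}

\begin{proof}
Put $\kappa(x,\bar y)=\ip{v(x)}{v(y)}$. By \eqref{eq:Q} and Lemma \ref{lem:local}(iii),
\begin{equation}\label{eq:factor}
\kappa(x,\bar y)^4=\ip{v(x)\wedge v'(x)}{v(y)\wedge v'(y)}\;\ip{\mu(x)}{\mu(y)} .
\end{equation}
Since $e_1$ is a combination of $v(y)$ and $v'(y)$, we have $R_1=c\,\partial_{\bar y}\log\kappa+c'$, with constants $c\ne0$ and $c'$ depending on $y$. Differentiating,
\[
\frac{dR_1}{dx}=c\,\frac{\ip{v(x)\wedge v'(x)}{v(y)\wedge v'(y)}}{\kappa(x,\bar y)^2}.
\]
By \eqref{eq:factor}, $dR_1\ne0$ wherever $\kappa\ne0$.

The zero divisor of $\kappa$ in $\Sigma\times\overline\Sigma$ has no horizontal or vertical component, because $\kappa(x,\bar x)>0$. Thus for all but finitely many $y$, near each zero of $\kappa(\cdot,\bar y)$ we can write
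\[
\kappa=(x-s(\bar y))^a\cdot\text{unit},\qquad a\ge1,\quad s'(\bar y)\ne0 .
\]
Each such zero is then a pole of $R_1$. So $R_1$ is unramified over $\C$, and $R_1^{-1}(\C)\to\C$ is a connected finite covering. It has degree one, since $\C$ is simply connected.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:two}]
Choose $y$ as in Lemma \ref{lem:degree}. The functions $c_i$ of Lemma \ref{lem:local}(ii) are then rational functions of $R_1$. So every coordinate $z_i$ is a rational function of $R$, and $\nu\le1$ almost everywhere. Since $\beta=\beta_2$, Proposition \ref{prop:ineq} shows that $R$ is bounded on $\Omega_\reg$. But $R_1$ is constant on $\C^*$-orbits, $\Omega$ meets every orbit, and $R_1$ maps $\Sigma$ onto $\PP^1$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
(i) By \cite[Theorem 1.1]{EG} the metric is Einstein. Here $H_{m_0}$ is spanned by $dz_1\wedge\dots\wedge dz_n$, so Propositions \ref{prop:beta} and \ref{prop:one} apply. The map $R$ is an automorphism of $\C^n$ with homogeneous components, and is therefore linear.

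(ii) Homogeneous invariants embed $\C^2/\Gamma$ as a cone, and $\B^2/\Gamma$ is a quasi-circular Stein space in it. A point of $\partial\B^2$ with trivial stabilizer gives a smooth strongly pseudoconvex boundary point. If $\B^2/\Gamma$ is Bergman-Einstein, Theorem \ref{thm:dim2} identifies it with $\B^2$. The quotient map then becomes a proper holomorphic self-map of $\B^2$. By Alexander's theorem \cite{Al} it is an automorphism, so $\Gamma=\{id\}$.
\end{proof}

\end{document}
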